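\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Faces and isometries of real JB$^*$-triples]{Faces of the unit ball and linear isometries between real JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apazoglou and Peralta proved that if $T$ is a linear isometry of a real JB$^*$-triple $A$ into a real JB$^*$-triple $B$, and $A_a$ is the closed subtriple generated by an element $a\in A$, then some tripotent $u\in B''$ has the following properties:
\begin{enumerate}[$(a)$]
\item $T\{f,g,h\}$ and $\{Tf,Tg,Th\}$ have the same image under $\{u,\cdot,u\}$ whenever $f,g,h\in A_a$;
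\item $\{u,T(\cdot),u\}$ is isometric on $A_a$.
\end{enumerate}
If $B$ is a real C$^*$-algebra, $T(\cdot)u^*u$ is moreover an isometric triple homomorphism on $A_a$. We give a short proof of this theorem, and of its global version for abelian real C$^*$-algebras of real type. The proof rests on the fact, obtained from two convex combinations, that every face of the unit ball is closed under the triple product.
\end{abstract}

\maketitle

\section{Introduction}

By Kadison's theorem \cite{Kad}, a linear isometry of one complex C$^*$-algebra onto another preserves the triple product
\begin{equation}\label{eq product}
\{x,y,z\}=\tfrac12(xy^*z+zy^*x).
\end{equation}
Without surjectivity only part of this structure survives. Holszty\'nski \cite{Hol} treated the commutative case. C.-H. Chu and N.-C. Wong \cite{CW} showed that, on each singly generated subtriple, an isometry between complex C$^*$-algebras becomes an isometric triple homomorphism after multiplication by a projection in the bidual. Chu and M. Mackey \cite{CM} obtained a version for complex JB$^*$-triples, with a tripotent in place of the projection. M. Apazoglou and A.M. Peralta \cite[Theorem 3.9]{AP} then proved the theorem for real JB$^*$-triples stated in the abstract. They also showed that a real isometry may have a non-isometric complexification. For recent work on non-surjective isometries, see \cite{Mori}.

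The proof in \cite{AP}, whose central step is modelled on \cite{CM,CW}, builds the tripotent out of atoms. Each point evaluation on $A_a$ is extended to an extreme point of the dual ball of $B$. The support of this functional is a minimal tripotent, and a Cauchy--Schwarz argument locates the range of $T$ in the corresponding Peirce decomposition. These minimal tripotents are shown to be mutually orthogonal through a metric characterisation of orthogonal functionals, and $u$ is their supremum. The assertion on C$^*$-algebras is treated separately, with a supremum of minimal projections.

Our aim is a proof which needs none of these tools. We first observe that faces of the unit ball are closed under the triple product (Lemma \ref{l face}). Consequently \emph{every} norm-one functional preserves triple products on the span of the face where it equals $1$. Arbitrary Hahn--Banach extensions of the point evaluations therefore combine into a triple homomorphism $\pi$ which is a left inverse of $T$ on $A_a$ (Proposition \ref{p left inverse}). The kernel of $\pi$ has a complement, and $u$ is the element of that complement which $\pi$ sends to the constant function $1$. All the required identities are then checked by applying $\pi$ (Theorems \ref{t abelian} and \ref{t main}). The only Jordan theory we quote is the list (F1)--(F4) of general facts in Section 2.

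Several ingredients have antecedents. Extending point evaluations is also the first step in \cite{AP}. The scheme of finding a homomorphic left inverse and splitting off its kernel in the bidual was used for \emph{complete} isometries by D.P. Blecher and D.M. Hay \cite[\S3]{BH}, who take the left inverse from the Arveson--Hamana theorem. Lemma \ref{l ideal} is a weak form of G. Horn's theorem on weak$^*$ closed ideals \cite{Horn}, and we include a proof. The use of functional calculus inside a face is familiar from the work of C.A. Akemann and G.K. Pedersen \cite{AkPe} and of C.M. Edwards and G.T. R\"uttimann \cite{ER88,ER01}. For weak$^*$ closed faces, Lemma \ref{l face} could be read off from their classification theorems, which we do not use. Our contribution is the direct averaging proof of that lemma and its use to construct $\pi$.

\section{Preliminaries: faces and ideals in real JB$^*$-triples}

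We write $E'$ for the dual of a real Banach space $E$ and $\mathcal B_E$ for its closed unit ball. A \emph{real JB$^*$-triple} is a closed real subspace of a complex JB$^*$-triple which is stable under the triple product \cite{IKR}. Its product is thus real trilinear and symmetric in the outer variables, and the cube $x^{[3]}=\{x,x,x\}$ satisfies $\|x^{[3]}\|=\|x\|^3$. Real C$^*$-algebras, that is, norm closed $^*$-algebras of operators on real Hilbert spaces, are examples under \eqref{eq product}. So are $C_0(X,\mathbb R)$ and $\ell_\infty(X,\mathbb R)$, where $\{f,g,h\}=fgh$.

An \emph{ideal} is a subspace which contains $\{x,y,z\}$ as soon as it contains one of $x,y,z$. The kernel of a triple homomorphism is an ideal. A \emph{tripotent} is an element $e$ with $e^{[3]}=e$, and we put $Q(e)x=\{e,x,e\}$.

The following standard facts hold in every real JB$^*$-triple $E$. The real forms of (F1), (F2) and (F4) follow from the complex ones by restriction.

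\begin{enumerate}[(F1)]
\item $\|\{x,y,z\}\|\le\|x\|\,\|y\|\,\|z\|$ for all $x,y,z\in E$ \cite[Corollary 3]{FR}.

\item For $a\in E$, the closed real subtriple $E_a$ generated by $a$ is isometrically triple isomorphic to $C_0(X,\mathbb R)$ for a locally compact set $X\subseteq(0,\|a\|]$, with $a$ corresponding to the function $t\mapsto t$ \cite[\S1]{Kaup}.

\item $E''$ is a real JB$^*$-triple containing $E$ as a subtriple, and its product is separately weak$^*$ continuous \cite{IKR,MP}. If $E$ is a real C$^*$-algebra, then so is $E''$, and its triple product is \eqref{eq product} (see \cite{Li}).

\item (Peirce rules, \cite{Loos}.) For a tripotent $e$, put $E_k(e)=\{x\in E:\{e,e,x\}=\frac k2x\}$. Then $E=E_0(e)\oplus E_1(e)\oplus E_2(e)$, the other $E_k(e)$ being zero, and
\begin{gather*}
\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\\
\{E_0(e),E_2(e),E\}=\{E_2(e),E_0(e),E\}=\{0\}.
\end{gather*}
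\end{enumerate}

A convex set $F\subseteq\mathcal B_E$ is a \emph{face} if, whenever a convex combination of points of $\mathcal B_E$ with strictly positive coefficients lies in $F$, all those points lie in $F$.

\begin{lemma}\label{l face}
Let $E$ be a real JB$^*$-triple and $F$ a face of $\mathcal B_E$. Then $\{F,F,F\}\subseteq F$.
\end{lemma}

\begin{proof}
Take $x_1,x_2,x_3\in F$ and let $m=\frac13(x_1+x_2+x_3)\in F$. Consider the two convex combinations
\[
m=\frac13\,m^{[3]}+\frac23\cdot\frac{3m-m^{[3]}}2,
\qquad
m^{[3]}=\frac1{27}\sum_{i,j,k=1}^3\{x_i,x_j,x_k\}.
\]
The functions $t^3$ and $(3t-t^3)/2$ map $[0,1]$ into itself. By (F2), both points in the first combination belong to $\mathcal B_E$, and hence $m^{[3]}\in F$. By (F1), all the points in the second belong to $\mathcal B_E$, and hence to $F$. In particular, $\{x_1,x_2,x_3\}\in F$.
\end{proof}

\begin{lemma}\label{l ideal}
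Let $B$ be a real JB$^*$-triple, $W$ a weak$^*$ closed subtriple of $B''$, and $J$ a weak$^*$ closed ideal of $W$. Then there is a subspace $M$ such that $W=J\oplus M$ and $\{M,W,M\}\subseteq M$.
\end{lemma}

\begin{proof}
By the Krein--Milman theorem, $\mathcal B_J$ has an extreme point $e$. Lemma \ref{l face}, applied to the face $\{e\}$ of $\mathcal B_J$, shows that $e$ is a tripotent. Let $M=W_0(e)$. The Peirce rules give $\{M,W,M\}\subseteq M$. If $w\in W_k(e)$ with $k=1$ or $2$, then $w=\frac2k\{e,e,w\}\in J$. Thus $W=J+M$.

Suppose that $z\in J\cap M$ and $\|z\|\le1$. By (F4), $(e\pm z)^{[3]}=e\pm z^{[3]}$, and $z^{[3]}$ is again an element of $M$ of norm at most $1$. Cubing $n$ times gives $\|e\pm z\|^{3^n}\le2$ for all $n$. So $e\pm z\in\mathcal B_J$, and $z=0$ because $e$ is extreme.
\end{proof}

\section{Isometries between real JB$^*$-triples}

Throughout this section $X$ is a locally compact Hausdorff space, and isometries are not assumed to be surjective. We begin with the left inverse.

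\begin{proposition}\label{p left inverse}
Let $T$ be a linear isometry of $A=C_0(X,\mathbb R)$ into a real JB$^*$-triple $B$. There are a weak$^*$ closed subtriple $W$ of $B''$ containing $T(A)$, and a contractive triple homomorphism $\pi:W\to\ell_\infty(X,\mathbb R)$ with weak$^*$ closed kernel, such that $1\in\pi(W)$ and
\[
\pi(Tf)=f\qquad(f\in A).
\]
\end{proposition}

\begin{proof}
Fix $x\in X$. The Hahn--Banach theorem provides a norm-one functional $\phi_x\in B'$ with $\phi_x(Tf)=f(x)$ for all $f\in A$. The set
\[
F_x=\{b\in\mathcal B_{B''}:\phi_x(b)=1\}
\]
is a face of $\mathcal B_{B''}$. Let $W_x$ be its weak$^*$ closed linear span. For $b,c,d\in F_x$, Lemma \ref{l face} gives
\[
\{b,c,d\}\in W_x\qquad\text{and}\qquad
\phi_x\{b,c,d\}=\phi_x(b)\phi_x(c)\phi_x(d).
\]
By linearity and (F3), applied to one variable at a time, both relations extend to all $b,c,d\in W_x$.

We claim that $T(A)\subseteq W_x$. Choose $k\in A$ with $0\le k\le1$ and $k(x)=1$, so that $Tk\in F_x$. Let $f\in\mathcal B_A$ vanish at $x$, and put $g=k(1-|f|)$. Both $g$ and $g+f$ lie in $\mathcal B_A$ and take the value $1$ at $x$. Hence $Tf=T(g+f)-Tg\in F_x-F_x$. Such functions $f$, together with $k$, span $A$, and the claim follows.

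Now define
\[
W=\bigcap_{x\in X}W_x,\qquad \pi(w)(x)=\phi_x(w)\quad(w\in W,\ x\in X).
\]
It only remains to see that $1\in\pi(W)$. Let $\mathbf 1\in\mathcal B_{A''}$ be the functional $\mu\mapsto\mu(X)$ on the space $A'$ of Radon measures. Since $T'\phi_x=\delta_x$, the element $T''\mathbf 1$ lies in every $F_x$. So it lies in $W$, and $\pi(T''\mathbf 1)=1$.
\end{proof}

\begin{theorem}\label{t abelian}
Let $T$ be a linear isometry of $A=C_0(X,\mathbb R)$ into a real JB$^*$-triple $B$. There is a tripotent $u\in B''$ such that
\begin{enumerate}[$(a)$]
\item $Q(u)T\{f,g,h\}=Q(u)\{Tf,Tg,Th\}$ for all $f,g,h\in A$;
\item $S=Q(u)T:A\to B''$ is an isometric triple homomorphism.
\end{enumerate}
If $B$ is a real C$^*$-algebra and $p=u^*u$, then $T(\cdot)p=S$ and, for all $f,g,h\in A$,
\begin{equation}\label{eq structure}
(T\{f,g,h\})p=\{Tf,Tg,Th\}p,\qquad p(Tf)^*(Tg)=(Tf)^*(Tg)p.
\end{equation}
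\end{theorem}

\begin{proof}
Take $W$ and $\pi$ from Proposition \ref{p left inverse}, let $J=\ker\pi$, and write $W=J\oplus M$ as in Lemma \ref{l ideal}. Then $M$ is a subtriple which $\pi$ maps bijectively onto $\pi(W)$. Let $u$ be the element of $M$ with $\pi(u)=1$. Since $u^{[3]}\in M$ and $\pi(u^{[3]})=1$, it is a tripotent. Moreover,
\begin{equation}\label{eq Q}
Q(u)w\in M\qquad\text{and}\qquad\pi(Q(u)w)=\pi(w)\qquad(w\in W).
\end{equation}
In particular, $Sf\in M$ and $\pi(Sf)=f$ for $f\in A$. The three elements
\[
Q(u)T\{f,g,h\},\qquad Q(u)\{Tf,Tg,Th\},\qquad\{Sf,Sg,Sh\}
\]
belong to $M$, and $\pi$ sends each of them to $fgh$. They are therefore equal. This proves $(a)$ and shows that $S$ is a triple homomorphism. By (F1),
\[
\|f\|=\|\pi(Sf)\|\le\|Sf\|\le\|Tf\|=\|f\|,
\]
which completes the proof of $(b)$.

Suppose now that $B$ is a real C$^*$-algebra. Then $uu^*u=u$, so $p=u^*u$ and $q=uu^*$ are projections. By \eqref{eq Q}, $Q(u)J\subseteq J\cap M=\{0\}$. For $j\in J$ we have $\{j,j,u\}\in J$, and thus
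\[
0=2u^*Q(u)\{j,j,u\}=p(u^*jj^*+j^*ju^*)u=(j^*u)^*(j^*u)+(jp)^*(jp).
\]
It follows that $jp=0$ and $qj=0$. Given $w\in W$, we may take $j=w-Q(u)w$, by \eqref{eq Q}. As $Q(u)w=uw^*u$, this yields
\[
wp=Q(u)w=qw\qquad(w\in W).
\]
Hence $T(\cdot)p=S$, and the first identity in \eqref{eq structure} is $(a)$. For the second,
\[
(Tf)^*(Tg)p=(Tf)^*q(Tg)=\big((Tf)p\big)^*(Tg)=p(Tf)^*(Tg).\qedhere
\]
\end{proof}

\begin{remark}
The \emph{structure projection} $p_T$ of \cite[Proposition 3.1]{AP} is the largest projection which satisfies \eqref{eq structure} and makes $T(\cdot)p_T$ a triple homomorphism. Our $p$ satisfies $p\le p_T$, so $\|f\|=\|(Tf)p\|\le\|(Tf)p_T\|\le\|f\|$. Thus $T(\cdot)p_T$ is isometric too, which is \cite[Theorem 3.5]{AP}.
\end{remark}

\begin{remark}
The argument also applies to a complex linear isometry of $C_0(X,\mathbb C)$ into a complex JB$^*$-triple, the setting of \cite{CM,CW}. Take complex functionals and complex spans in Proposition \ref{p left inverse}, with $\{f,g,h\}=f\bar gh$. Then \eqref{eq Q} becomes $\pi(Q(u)w)=\overline{\pi(w)}$, so $(a)$ holds and $Q(u)T$ is a conjugate linear isometry. The remaining assertions hold with $S=Q(u)^2T$, on taking $j=w-Q(u)^2w$ in the last step.
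\end{remark}

An abelian real C$^*$-algebra $A$ is of \emph{real type} if every real algebra homomorphism $A\to\mathbb C$ is real valued. In that case the Gelfand transform $A\oplus iA\cong C_0(X,\mathbb C)$ of its complexification carries $A$ into, and hence onto, $C_0(X,\mathbb R)$. We can now deduce the theorem of Apazoglou and Peralta.

\begin{theorem}\label{t main}
Let $T$ be a linear isometry of a real JB$^*$-triple $A$ into a real JB$^*$-triple $B$. To each $a\in A$ there corresponds a tripotent $u\in B''$ such that
\begin{enumerate}[$(a)$]
\item $\{u,T\{f,g,h\},u\}=\{u,\{Tf,Tg,Th\},u\}$ whenever $f,g,h\in A_a$;
\item $\{u,T(\cdot),u\}$ is a linear isometry of $A_a$ into $B''$.
\end{enumerate}
If $B$ is a real C$^*$-algebra, then $T(\cdot)u^*u$ is an isometric triple homomorphism of $A_a$ into $B''$. If $A$ is an abelian real C$^*$-algebra of real type, all of this holds for a single $u$, with $A$ in place of $A_a$.
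\end{theorem}

\begin{proof}
If the domain in question is zero, take $u=0$. Otherwise identify $A_a$ with a space $C_0(X,\mathbb R)$ by (F2), and apply Theorem \ref{t abelian} to the restriction of $T$. For the last assertion, apply Theorem \ref{t abelian} to $T$ itself.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AkPe} C.A. Akemann and G.K. Pedersen, \emph{Facial structure in operator algebra theory}, Proc. London Math. Soc. (3) \textbf{64} (1992), 418--448.

\bibitem{AP} M. Apazoglou and A.M. Peralta, \emph{Linear isometries between real JB$^*$-triples and C$^*$-algebras}, Quart. J. Math. \textbf{65} (2014), 485--503. Statement numbers refer to arXiv:1309.3838.

\bibitem{BH} D.P. Blecher and D.M. Hay, \emph{Complete isometries -- an illustration of noncommutative functional analysis}, arXiv:math/0211098.

\bibitem{CM} C.-H. Chu and M. Mackey, \emph{Isometries between JB$^*$-triples}, Math. Z. \textbf{251} (2005), 615--633.

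\bibitem{CW} C.-H. Chu and N.-C. Wong, \emph{Isometries between C$^*$-algebras}, Rev. Mat. Iberoamericana \textbf{20} (2004), 87--105.

\bibitem{ER88} C.M. Edwards and G.T. R\"uttimann, \emph{On the facial structure of the unit balls in a JBW$^*$-triple and its predual}, J. London Math. Soc. (2) \textbf{38} (1988), 317--332.

\bibitem{ER01} C.M. Edwards and G.T. R\"uttimann, \emph{The facial and inner ideal structure of a real JBW$^*$-triple}, Math. Nachr. \textbf{222} (2001), 159--184.

\bibitem{FR} Y. Friedman and B. Russo, \emph{The Gelfand--Naimark theorem for JB$^*$-triples}, Duke Math. J. \textbf{53} (1986), 139--148.

\bibitem{Hol} W. Holszty\'nski, \emph{Continuous mappings induced by isometries of spaces of continuous functions}, Studia Math. \textbf{26} (1966), 133--136.

\bibitem{Horn} G. Horn, \emph{Characterization of the predual and ideal structure of a JBW$^*$-triple}, Math. Scand. \textbf{61} (1987), 117--133.

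\bibitem{IKR} J.M. Isidro, W. Kaup and A. Rodr\'{\i}guez Palacios, \emph{On real forms of JB$^*$-triples}, Manuscripta Math. \textbf{86} (1995), 311--335.

\bibitem{Kad} R.V. Kadison, \emph{Isometries of operator algebras}, Ann. of Math. (2) \textbf{54} (1951), 325--338.

\bibitem{Kaup} W. Kaup, \emph{A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces}, Math. Z. \textbf{183} (1983), 503--529.

\bibitem{Li} B. Li, \emph{Real operator algebras}, World Scientific, 2003.

\bibitem{Loos} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, Mathematical Lectures, University of California, Irvine, 1977.

\bibitem{MP} J. Mart\'{\i}nez and A.M. Peralta, \emph{Separate weak$^*$-continuity of the triple product in dual real JB$^*$-triples}, Math. Z. \textbf{234} (2000), 635--646.

\bibitem{Mori} M. Mori, \emph{Isometries between C$^*$-algebras with finite corank}, arXiv:2607.13367.

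\end{thebibliography}

\end{document}
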